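\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\CBC}{CBC}

\numberwithin{equation}{section}

\begin{document}
\title[Circular backbone coloring of planar graphs]{Circular backbone coloring of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a forest contained in a graph $G$. A \emph{circular $q$-backbone coloring} of $(G,F)$ is a proper coloring of $G$ by the elements of $\mathbb{Z}_k$ in which the ends of every edge of $F$ get colors at circular distance at least $q$.

Havet, King, Liedloff, and Todinca proved that $2q+4$ colors suffice when $G$ is planar, and conjectured that $2q+3$ colors suffice. We prove this conjecture for every $q\notin\{2,3,4,8\}$. For $q\equiv 1\pmod 4$ we get the optimal bound $2q+2$. The four excluded cases remain open, and we show that they are exactly the cases in which the bound $2q+3$ fails for $4$-colorable graphs. Using graph polynomials in characteristic $5$, we also prove a list version on the real line, in which every edge of a spanning tree has its own list of four admissible differences.
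\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple graph, let $H$ be a spanning subgraph of $G$, called the \emph{backbone}, and let $q\geqslant 2$ be an integer. A \emph{circular $q$-backbone $k$-coloring} of the pair $(G,H)$ is a proper coloring $c:V(G)\rightarrow\{0,1,\dots,k-1\}$ such that
$$q\leqslant |c(u)-c(v)|\leqslant k-q$$
for every edge $uv$ of $H$. The least $k$ for which such a coloring exists is denoted by $\CBC_q(G,H)$. Backbone colorings were introduced by Broersma, Fomin, Golovach, and Woeginger~\cite{BFGW} as a model of frequency assignment. The circular variant was studied by Havet, King, Liedloff, and Todinca~\cite{HKLT}, who proved that $\CBC_q(G,F)\leqslant 2q+4$ for every planar graph $G$ and every forest $F\subseteq G$. They proposed the following improvement.

\begin{conjecture}[Havet, King, Liedloff, and Todinca,~\cite{HKLT}]\label{Conjecture HKLT}
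If $G$ is a planar graph and $F$ is a spanning forest of $G$, then $\CBC_q(G,F)\leqslant 2q+3$.
\end{conjecture}

Subsequent work dealt with $q=2$ and graphs with some short cycles excluded. Araujo, Havet, and Schmitt~\cite{AHS} confirmed the bound when $G$ has no cycles of length $4$ or $5$. Araujo, Benevides, Cezar, and Silva~\cite{ABCS} confirmed it when $G$ has no $4$-cycles and $F$ is a union of disjoint paths. As far as we know, the conjecture has not been proved for any value of $q$. We prove it for all values but four.

\begin{theorem}\label{Theorem Main}
Let $G$ be a planar graph, let $F$ be a spanning forest of $G$, and let $q\geqslant 2$. If $q\notin\{2,3,4,8\}$, then $\CBC_q(G,F)\leqslant 2q+3$. Moreover, if $q\equiv 1\pmod 4$, then $\CBC_q(G,F)\leqslant 2q+2$, and this is best possible.
\end{theorem}

We do not settle the cases $q=2,3,4,8$. The proof of Theorem~\ref{Theorem Main} lifts a $4$-coloring of $G$ along the forest $F$, so planarity enters only through the Four Color Theorem~\cite{AppelHaken,RSST}. Our second result shows that this is all one can get from $4$-colorability. Let $M_q(r)$ denote the maximum of $\CBC_q(G,F)$ over all $r$-colorable graphs $G$ and all their spanning forests $F$.

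\begin{theorem}\label{Theorem Four Colorable}
For every $q\geqslant 2$ we have
$$M_q(4)=\begin{cases}
2q+2, & \text{if } q\equiv 1\pmod 4,\\
2q+4, & \text{if } q\in\{2,3,4,8\},\\
2q+3, & \text{otherwise.}
\end{cases}$$
\end{theorem}

We also determine $M_q(r)$ for all $r\geqslant 3$ and $q\geqslant (r-1)^2$ (Theorem~\ref{Theorem General r}).

Notice that with $2q+3$ colors, the difference of colors along a backbone edge must take one of the four values $q,q+1,q+2,q+3$. It is natural to ask what happens if these are replaced by arbitrary lists. We prove that for real colors any lists of size four will do, and that the number of colorings is then exponential (Theorem~\ref{Theorem Lists}). This part uses the polynomial method instead of the Four Color Theorem, and it suggests an approach to three of the four remaining cases.

\section{The results}

\subsection{Systems of colors}
For $k\geqslant 2q$, the \emph{circular clique} $K_{k/q}$ is the graph on $\mathbb{Z}_k$ in which two vertices are adjacent if their difference belongs to $\{q,q+1,\dots,k-q\}$. It is regular of degree $k-2q+1$. A circular $q$-backbone $k$-coloring is a proper coloring by the elements of $\mathbb{Z}_k$ that maps backbone edges to edges of $K_{k/q}$. Directly from the definition, such a coloring is also a circular $q$-backbone $(k+1)$-coloring. So, to prove that $M_q(r)>k$, it is enough to exclude colorings with exactly $k$ colors.

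An \emph{$r$-system} in a graph is a family $(U_i)_{i\in\mathbb{Z}_r}$ of pairwise disjoint non-empty sets of vertices such that, whenever $i\neq j$, every vertex of $U_i$ has a neighbor in $U_j$. In other words, it is a partition of some induced subgraph into $r$ dominating sets, or a \emph{domatic partition} of this subgraph in the sense of~\cite{CockayneHedetniemi}. We say that the vertices of $U_i$ have \emph{label} $i$. Vertices that belong to none of the sets are called \emph{blank}.

The following criterion reduces the computation of $M_q(r)$ to a question about circular cliques.

\begin{theorem}\label{Theorem Criterion}
Let $r\geqslant 3$ and $k\geqslant 2q$. Then $M_q(r)\leqslant k$ if and only if $K_{k/q}$ contains an $r$-system.
\end{theorem}

\begin{proof}
Suppose first that $(U_i)$ is an $r$-system in $K_{k/q}$. Let $\varphi:V(G)\rightarrow\mathbb{Z}_r$ be a proper coloring of a graph $G$, and let $F$ be a spanning forest of $G$. Choose a root in each component of $F$. We define $c$ from the roots down, so that $c(v)\in U_{\varphi(v)}$ for every vertex $v$. A root $v$ gets any element of $U_{\varphi(v)}$. If $v$ is a child of an already colored vertex $u$, then $\varphi(v)\neq\varphi(u)$. Hence $c(u)$ has a neighbor in $U_{\varphi(v)}$, and we take this neighbor as $c(v)$. In this way every edge of $F$ is mapped to an edge of $K_{k/q}$. The coloring $c$ is proper because $\varphi$ is proper and the sets $U_i$ are disjoint.

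For the converse, let $T$ be the following rooted tree of depth $k$, with vertices of types from $\mathbb{Z}_r$. The root has type $0$, and a vertex of type $i$ at depth less than $k$ has exactly one child of each type $j\neq i$. Let $G$ be the graph on $V(T)$ in which any two vertices of different types are adjacent. Then $G$ is $r$-colorable and $T$ is its spanning tree. So, if $M_q(r)\leqslant k$, then $(G,T)$ has a circular $q$-backbone $k$-coloring.

For $1\leqslant t\leqslant k$, let $U_i^t$ be the set of colors appearing on vertices of type $i$ at depth at most $t$. For fixed $t$ these $r$ sets are non-empty and pairwise disjoint, so their total size is between $r$ and $k$. Since $U_i^t\subseteq U_i^{t+1}$, there is $t<k$ such that $U_i^t=U_i^{t+1}$ for all $i$. Every element of $U_i^t$ is the color of a vertex whose child of type $j\neq i$ has a color in $U_j^{t+1}=U_j^t$. These two colors are adjacent in $K_{k/q}$. Thus $(U_i^t)_{i\in\mathbb{Z}_r}$ is an $r$-system.
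\end{proof}

\subsection{Backbone coloring of planar graphs}
To construct an $r$-system we place an odd multiple of $r$ points around $\mathbb{Z}_k$ as evenly as possible, and label them periodically. The rounding involved is a standard device in circular coloring (see~\cite{BondyHell}).

\begin{lemma}\label{Lemma Construction}
Let $r\geqslant 3$, let $m$ be an odd positive integer, and let $N=rm$. If
\begin{equation}\label{Inequality Construction}
N\leqslant k\qquad\text{and}\qquad (r-2)k\leqslant (k-2q)N,
\end{equation}
then $K_{k/q}$ contains an $r$-system.
\end{lemma}

\begin{proof}
For an integer $j$, put $p(j)=\lfloor jk/N\rfloor$. Since $N\leqslant k$, the function $p$ is strictly increasing. Also $p(j+N)=p(j)+k$. Hence $p$ induces an injection from $\mathbb{Z}_N$ to $\mathbb{Z}_k$. As $r$ divides $N$, we may give the vertex $p(j)$ the label $j \bmod r$.

Fix $s\in\{1,2,\dots,r-1\}$ and put
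$$h=\frac{m-1}{2}\cdot r+s\textrm{.}$$
Since $m$ is odd, we have $h\equiv s\pmod r$, so the label of $p(j+h)$ is $j+s$. Moreover, $|h-N/2|=|s-r/2|\leqslant (r-2)/2$. By (\ref{Inequality Construction}) we get
$$\left|\frac{hk}{N}-\frac{k}{2}\right|\leqslant\frac{(r-2)k}{2N}\leqslant\frac{k}{2}-q\textrm{,}$$
that is, $q\leqslant hk/N\leqslant k-q$. The difference $p(j+h)-p(j)$ equals $\lfloor hk/N\rfloor$ or $\lceil hk/N\rceil$, so it lies between the integers $q$ and $k-q$ as well. Thus $p(j)$ has a neighbor with label $j+s$, for every $s\not\equiv 0\pmod r$.
\end{proof}

For example, $q=7$, $k=17$, $r=4$, and $m=3$ give the system
$$U_0=\{0,5,11\},\quad U_1=\{1,7,12\},\quad U_2=\{2,8,14\},\quad U_3=\{4,9,15\}\textrm{.}$$

\begin{corollary}\label{Corollary Upper Bounds}
Let $r\geqslant 3$ and $q\geqslant 2$.
\begin{itemize}
\item[(i)] If $q\equiv 1\pmod r$, then $M_q(r)\leqslant 2q+r-2$.
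\item[(ii)] If $q\geqslant (r-1)^2$, then $M_q(r)\leqslant 2q+r-1$.
\item[(iii)] If $q\notin\{2,3,4,8\}$, then $M_q(4)\leqslant 2q+3$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{Theorem Criterion} and Lemma~\ref{Lemma Construction}, in each case it is enough to find an odd $m$ satisfying (\ref{Inequality Construction}).

For (i), write $q=ar+1$. Then $k=2q+r-2=r(2a+1)$. Taking $m=2a+1$, we get equality in both parts of (\ref{Inequality Construction}).

For (ii), let $k=2q+r-1$, and notice that $k\geqslant (r-1)(2r-1)>r(2r-3)$. Let $m$ be the largest odd integer with $rm\leqslant k$. Then $m\geqslant 2r-3$, which gives $(r-2)(m+2)\leqslant (r-1)m$. Since $k<r(m+2)$, we obtain
$$(r-2)k<r(r-2)(m+2)\leqslant (r-1)rm=(k-2q)N\textrm{.}$$

For (iii), the case $q\geqslant 9$ is contained in (ii). For $r=4$ and $k=2q+3$, the condition (\ref{Inequality Construction}) reads $4m\leqslant k\leqslant 6m$. If $q\in\{5,6,7\}$, then $k\in\{13,15,17\}$, and we may take $m=3$.
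\end{proof}

We can now derive the main result.

\begin{proof}[Proof of Theorem~\ref{Theorem Main}]
Planar graphs are $4$-colorable, so $\CBC_q(G,F)\leqslant M_q(4)$. The two upper bounds follow from parts (iii) and (i) of Corollary~\ref{Corollary Upper Bounds}. For the lower bound, take $G=K_4$ with a spanning star as the backbone. The color of the center must have three distinct neighbors in $K_{k/q}$. Hence $k-2q+1\geqslant 3$, and so $k\geqslant 2q+2$.
\end{proof}

The same proof works for graphs without a $K_5$-minor, which are $4$-colorable by the Four Color Theorem and the theorem of Wagner~\cite{Wagner}.

\subsection{Graphs with a given chromatic number}
We next show that the congruence in Corollary~\ref{Corollary Upper Bounds}(i) is necessary.

\begin{lemma}\label{Lemma Rigid}
Let $r\geqslant 3$ and $q\geqslant 2$. Then $M_q(r)\geqslant 2q+r-2$. If equality holds, then $q\equiv 1\pmod r$.
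\end{lemma}

\begin{proof}
A labeled vertex in an $r$-system has at least $r-1$ neighbors. For $k=2q+r-3$ the graph $K_{k/q}$ has degree $r-2$, so the inequality follows from Theorem~\ref{Theorem Criterion}.

Now let $k=2q+r-2$, and suppose that $K_{k/q}$ contains an $r$-system. The neighbors of a vertex $i$ are $i+q,i+q+1,\dots,i+q+r-2$. There are exactly $r-1$ of them. So, if $i$ is labeled, then all its neighbors are labeled, and each label appears exactly once in the closed neighborhood of $i$. The graph is connected, since both $q$ and $q+1$ are admissible differences. Hence every vertex $i$ has a label, which we denote by $w(i)$.

The vertices $i$ and $i+1$ have $r-2\geqslant 1$ common neighbors $i+q+1,\dots,i+q+r-2$. Comparing their closed neighborhoods, we get
$$\{w(i),w(i+q)\}=\{w(i+1),w(i+q+r-1)\}\textrm{.}$$
Two vertices with a common neighbor have different labels, so $w(i)\neq w(i+1)$. Therefore
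$$w(i+1)=w(i+q)\qquad\text{and}\qquad w(i)=w(i+q+r-1)$$
for every $i$. Thus $w$ has periods $q-1$ and $q+r-1$, and so it has period $\gcd(q-1,r)$. Since $w$ takes $r$ distinct values, $r$ must divide $q-1$.
\end{proof}

Together with Corollary~\ref{Corollary Upper Bounds}, this gives the exact value of $M_q(r)$ for large $q$.

\begin{theorem}\label{Theorem General r}
Let $r\geqslant 3$ and $q\geqslant (r-1)^2$. Then $M_q(r)=2q+r-2$ if $q\equiv 1\pmod r$, and $M_q(r)=2q+r-1$ otherwise.
\end{theorem}

\subsection{The four exceptional values}
Lemma~\ref{Lemma Construction} gives nothing for $r=4$ and $k=2q+3\in\{7,9,11,19\}$. We show that no other construction can work either.

\begin{lemma}\label{Lemma Exceptional}
If $q\in\{2,3,4,8\}$ and $k=2q+3$, then $K_{k/q}$ contains no $4$-system.
\end{lemma}

\begin{proof}
Multiplication by $2$ is a bijection of $\mathbb{Z}_k$ that maps $q,q+1,q+2,q+3$ to $-3,-1,1,3$. So, we may work in the isomorphic graph in which the neighbors of $j$ are $j\pm1$ and $j\pm3$. Suppose that it contains a $4$-system $(U_i)$. A labeled vertex has at most one blank neighbor, and if it has one, then its remaining three neighbors have distinct labels.

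We claim that every blank vertex $j$ has the following properties:
\begin{itemize}
\item[(a)] the vertices $j-2$ and $j+2$ are labeled,
\item[(b)] the labels of $j-2$ and $j+2$ are different,
\item[(c)] the neighbors of $j$ carry at least two different labels.
\end{itemize}
Indeed, suppose that two vertices $i$ and $i+2$ are blank. Then so are their common neighbors $i+1$ and $i+3$. Repeating this, we find that all vertices are blank, which is impossible. This proves (a). For the same reason at least one of $j-1$ and $j+1$ is labeled. This vertex is adjacent to $j-2$, $j$, and $j+2$, which gives (b). Finally, the neighbors $j-1,j+1,j+3,j+5$ of the labeled vertex $j+2$ carry at least three labels, and the first three of them are neighbors of $j$. This gives (c).

For a set of vertices $A$, let $u(A)$ be the number of vertices whose closed neighborhood misses $A$. A labeled vertex is counted by none of the numbers $u(U_i)$. By (c), a blank vertex is counted by at most two of them. Hence
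$$\sum_{i\in\mathbb{Z}_4}\left(|U_i|+\frac{u(U_i)}{2}\right)\leqslant k\textrm{,}$$
and one of the four sets, say $A$, satisfies $4|A|+2u(A)\leqslant k$.

Let $\mu(v)$ be the number of elements of $A$ in the closed neighborhood of $v$, and put $\varepsilon=\sum_v\max(\mu(v)-1,0)$. Since $\sum_v\mu(v)=5|A|$, we have $u(A)=k-5|A|+\varepsilon$. Consequently,
\begin{equation}\label{Inequality Class}
4|A|\leqslant k\qquad\text{and}\qquad k+2\varepsilon\leqslant 6|A|.
\end{equation}
To bound $\varepsilon$ from below, we note that the closed neighborhoods of $0$ and $d$ have at least the following vertices in common:
$$\begin{array}{c|ccccc}
d & 1 & 2 & 3 & 4 & 6\\ \hline
\text{common vertices} & \{0,1\} & \{-1,1,3\} & \{0,3\} & \{1,3\} & \{3\}
\end{array}$$

For $k=7$ the two inequalities in (\ref{Inequality Class}) contradict each other. For $k=9$ they give $|A|=2$ and $\varepsilon\leqslant 1$. But two elements of $\mathbb{Z}_9$ differ by $\pm d$ with $d\leqslant 4$, so $\varepsilon\geqslant 2$. For $k=11$ they give $|A|=2$ and $\varepsilon=0$. But two elements of $\mathbb{Z}_{11}$ differ by $\pm d$ with $d\in\{1,2,3,4,6\}$, so $\varepsilon\geqslant 1$.

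It remains to consider $k=19$, where (\ref{Inequality Class}) gives $|A|=4$ and $\varepsilon\leqslant 2$. The four gaps between cyclically consecutive elements of $A$ sum to $19$, so one of them, say $g$, is at most $4$. By the table, $g\neq 2$, and the two ends of this gap already contribute $2$ to $\varepsilon$. Hence every other pair of elements of $A$ has disjoint closed neighborhoods. In particular, no two elements of $A$ differ by $6$, and each of the other three gaps is either $5$ or at least $7$.

If $g=3$, then these three gaps sum to $16$, which is impossible. If $g=1$, then they are $5,5,8$ in some order. One of the gaps of length $5$ is next to $g$, so two elements of $A$ differ by $6$, a contradiction. Thus $g=4$, and after a rotation $A=\{0,5,10,15\}$. The closed neighborhood $\{14,16,17,18,1\}$ of the vertex $17$ misses $A$, so $17$ is blank. Since both $17-2$ and $17+2$ belong to $A$, this contradicts (b).
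\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem Four Colorable}]
For $q\notin\{2,3,4,8\}$ the assertion follows from Corollary~\ref{Corollary Upper Bounds} and Lemma~\ref{Lemma Rigid}. For the four remaining values, Theorem~\ref{Theorem Criterion} and Lemma~\ref{Lemma Exceptional} give $M_q(4)\geqslant 2q+4$.

The opposite inequality is the bound of~\cite{HKLT}, and we include a proof for $4$-colorable graphs. Let $k=2q+4$ and $U_i=\{i,q+5-i\}$ for $i=0,1,2,3$. These sets are disjoint, as $q\geqslant 2$. If $i\neq j$, then $1\leqslant i+j\leqslant 5$, so the difference $(q+5-j)-i$ lies between $q$ and $q+4$. Hence $i$ is adjacent to $q+5-j$ whenever $i\neq j$, and the sets $U_i$ form a $4$-system.
\end{proof}

\subsection{Lists of differences}
We now let every backbone edge have its own list of admissible differences. Fix an arbitrary orientation of $G$, and write $e=uv$ for an edge oriented from $u$ to $v$.

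\begin{theorem}\label{Theorem Lists}
Let $G$ be a connected graph on $n\geqslant 3$ vertices without a $K_5$-minor, and let $T$ be a spanning tree of $G$. Assign a list $L_e$ of four real numbers to every edge $e$ of $T$, and a real number $\ell(e)$ to every other edge $e$. Then there is a function $c:V(G)\rightarrow\mathbb{R}$ such that
\begin{itemize}
\item[(i)] $c(v)-c(u)\in L_e$, for every edge $e=uv$ of $T$,
\item[(ii)] $c(v)-c(u)\neq\ell(e)$, for every other edge $e=uv$ of $G$.
\end{itemize}
Moreover, up to an additive constant, there are at least $4^{(n+2)/3}$ such functions.
\end{theorem}

The proof needs three known results. The first concerns the graph polynomial
$$P_G=\prod_{uv\in E(G)}(x_v-x_u)\textrm{.}$$
It is due to Zhu~\cite{Zhu} for planar graphs and to Abe, Kim, and Ozeki~\cite{AKO} for graphs without a $K_5$-minor. We need it in positive characteristic, and in this form it was proved by Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c~\cite{BGGSZ}.

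\begin{theorem}[\cite{BGGSZ}]\label{Theorem Monomial}
Let $G$ be a graph without a $K_5$-minor. Then, over any field, $P_G$ has a monomial with a non-zero coefficient in which all exponents are at most $4$.
\end{theorem}

\begin{theorem}[Combinatorial Nullstellensatz,~\cite{Alon}]\label{Theorem CN}
Let $P$ be a polynomial in $N$ variables over a field $\mathbb{F}$. Suppose that the monomial $y_1^{d_1}\cdots y_N^{d_N}$ has a non-zero coefficient in $P$ and that $d_1+\dots+d_N=\deg P$. If $A_i\subseteq\mathbb{F}$ and $|A_i|>d_i$ for all $i$, then $P$ is non-zero at some point of $A_1\times\dots\times A_N$.
\end{theorem}

The third result is a form of the theorem of Alon and F\"{u}redi~\cite{AlonFuredi} given in~\cite{BGGSZ}.

\begin{theorem}[\cite{AlonFuredi,BGGSZ}]\label{Theorem AF}
Let $A_1,\dots,A_N$ be subsets of a field, each of size $t\geqslant 2$, and let $P$ be a polynomial of degree $d\leqslant N(t-1)$. If $P$ is non-zero at some point of $A_1\times\dots\times A_N$, then it is non-zero at no fewer than $t^{N-d/(t-1)}$ of these points.
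\end{theorem}

Introduce a variable $y_f=x_v-x_u$ for every edge $f=uv$ of $T$. For an edge $e=uv$ outside $T$, the difference $x_v-x_u$ is a signed sum $\lambda_e(y)$ of the variables on the path from $u$ to $v$ in $T$. Define a polynomial with integer coefficients by
$$Q_{G,T}(y)=\prod_{e\in E(G)\setminus E(T)}\lambda_e(y)\textrm{.}$$
The point of the next lemma is that in characteristic $5$ the conclusion of Theorem~\ref{Theorem Monomial} does not depend on the choice of coordinates. The Frobenius map was used in a similar spirit by Alon and Tarsi~\cite{AlonTarsi} and by DeVos~\cite{DeVos}.

\begin{lemma}\label{Lemma Frobenius}
Let $G$ be a connected graph without a $K_5$-minor, and let $T$ be a spanning tree of $G$. Then $Q_{G,T}$ has a monomial with all exponents at most $3$ whose coefficient is not divisible by $5$.
\end{lemma}

\begin{proof}
We work over $\mathbb{F}_5$. Let $I$ be the ideal generated by the powers $x_v^5$, $v\in V(G)$. For every edge $f=uv$ of $T$ we have
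$$y_f^5=x_v^5-x_u^5\in I\textrm{.}$$
Suppose that each monomial of $Q_{G,T}$ with a non-zero coefficient in $\mathbb{F}_5$ is divisible by some $y_f^4$. Then
$$P_G=Q_{G,T}\cdot\prod_{f\in E(T)}y_f$$
is a sum of multiples of the powers $y_f^5$, and so $P_G\in I$. Thus every monomial of $P_G$ has an exponent at least $5$, contrary to Theorem~\ref{Theorem Monomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem Lists}]
Up to an additive constant, the functions satisfying (i) correspond bijectively to the points of the grid $\prod_{f\in E(T)}L_f$. Such a function satisfies (ii) exactly when the real polynomial
$$R(y)=\prod_{e\in E(G)\setminus E(T)}\bigl(\lambda_e(y)-\ell(e)\bigr)$$
is non-zero at the corresponding point. The homogeneous part of $R$ of highest degree is $Q_{G,T}$. The coefficient given by Lemma~\ref{Lemma Frobenius} is a non-zero integer, so by Theorem~\ref{Theorem CN} the polynomial $R$ does not vanish on the whole grid.

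A graph on $n\geqslant 3$ vertices without a $K_5$-minor has at most $3n-6$ edges~\cite{Wagner}. Hence $\deg R\leqslant 2n-5$. By Theorem~\ref{Theorem AF} with $N=n-1$ and $t=4$, the number of points at which $R$ is non-zero is at least
$$4^{\,n-1-(2n-5)/3}=4^{(n+2)/3}\textrm{.}$$
This finishes the proof.
\end{proof}

\section{Discussion}
We close with some remarks on what is left of Conjecture~\ref{Conjecture HKLT}.

First, the Four Color Theorem is not always needed. If $q\equiv 1\pmod 5$, then Corollary~\ref{Corollary Upper Bounds}(i) gives $M_q(5)\leqslant 2q+3$. For these values the conjectured bound holds for all $5$-colorable graphs.

Second, the graphs giving the lower bounds in Theorem~\ref{Theorem Four Colorable} are not planar. For planar graphs and $q\notin\{2,3,4,8\}$, the optimal bound is $2q+2$ or $2q+3$, but we know which one only when $q\equiv 1\pmod 4$. It would be interesting to decide whether the answer for planar graphs really depends on $q$ modulo $4$.

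Finally, by Theorem~\ref{Theorem Four Colorable}, a proof for $q\in\{2,3,4,8\}$ has to use more than $4$-colorability. Graph polynomials may supply what is missing. Suppose that $k=2q+3$ is a prime and that Lemma~\ref{Lemma Frobenius} holds with $k$ in place of $5$. Applying Theorem~\ref{Theorem CN} to $Q_{G,T}$ over $\mathbb{F}_k$, with all lists equal to $\{q,q+1,q+2,q+3\}$, we would get $\CBC_q(G,T)\leqslant k$. Every spanning forest of a connected graph extends to a spanning tree, so Conjecture~\ref{Conjecture HKLT} would follow for this $q$. We therefore propose the following statement, which we can prove only for $p=5$.

\begin{conjecture}
Let $G$ be a connected planar graph with a spanning tree $T$, and let $p\geqslant 5$ be a prime. Then $Q_{G,T}$ has a monomial with all exponents at most $3$ whose coefficient is not divisible by $p$.
\end{conjecture}

The cases $p=7$, $11$, and $19$ would settle Conjecture~\ref{Conjecture HKLT} for $q=2$, $4$, and $8$, respectively.

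\end{document}
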